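\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\gr}{\operatorname{gr}}

\title[Short proofs for the $q$-cross-ratio]{The $q$-deformed cross-ratio: short proofs of\\ algebraic independence and of the frieze formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ovsienko proved that the Taylor coefficients of the $q$-deformed cross-ratio at $q=1$ are algebraically independent.
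We give a short proof of this theorem that uses only the two recurrences defining $q$-rationals.
It shows that the partial derivatives of a polynomial relation are again relations, so that no Jacobian has to be computed.
The independence persists when three points are fixed arbitrarily and the fourth is confined to an interval.
We also reduce Ovsienko's formula for $q$-deformed Coxeter friezes to a single diamond of the frieze.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Morier-Genoud and Ovsienko~\cite{MGO1} attached to each rational number $x$ a rational function $[x]_q$, in a way compatible with the modular group.
In~\cite{Ovs}, Ovsienko used these functions to deform the cross-ratio.
He showed that the deformation computes entries of $q$-deformed Coxeter friezes, and that its expansion at $q=1$ consists of infinitely many algebraically independent modular invariants.

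The second result is much the harder one, and the main purpose of this note is to simplify its proof.
We shorten the proof of the first as well.
In both cases we use modular invariance to move the problem to infinity, where only the $q$-deformation of the numbers $k-\frac1m$ is needed.

\subsection*{The $q$-cross-ratio.}
Let $z_1,\ldots,z_4$ be distinct points of a projective line, represented by vectors $Z_1,\ldots,Z_4$, and let $\Delta_{ij}=\det(Z_i,Z_j)$.
Our convention for the cross-ratio is
\begin{equation}\label{CrEq}
\crr(z_1,z_2;z_3,z_4)=\frac{\Delta_{13}\Delta_{24}}{\Delta_{14}\Delta_{23}}
=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}.
\end{equation}
For distinct $x_1,\ldots,x_4\in\pP^1(\Q)$, one sets, following~\cite{Ovs},
\[
\crr_q(x_1,x_2;x_3,x_4):=\crr\bigl([x_1]_q,[x_2]_q;[x_3]_q,[x_4]_q\bigr),
\qquad
\gr_q:=\frac1{\crr_q-1}.
\]

\subsection*{The frieze formula.}
A triangulated $n$-gon determines a sequence of positive integers $(c_i)$, a $q$-frieze $(C_{i,j})$, and a polygon $(x_i)$ in $\pP^1(\Q)$.
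The definitions are recalled in Section~\ref{FriezeSec}.

\begin{thm}[{\cite[Theorems 1.1 and 4.5]{Ovs}}]\label{FriezeThm}
For $n\geq5$, the second nontrivial row of the $q$-frieze is given by
\[
C_{i,i+1}=q^{c_i-1}\gr_q(x_{i-2},x_{i-1};x_i,x_{i+1}).
\]
\end{thm}

\subsection*{Algebraic independence.}
The function $\crr_q$ is regular at $q=1$. Its expansion
\[
\crr_{e^h}=\sum_{j\geq0}\crr^{(j)}\frac{h^j}{j!}
\]
defines functions $\crr^{(0)}=\crr,\ \crr^{(1)},\ \crr^{(2)},\ldots$ of an ordered quadruple of distinct points of $\pP^1(\Q)$.
Here is the main theorem.

\begin{thm}[{\cite[Theorem 1.3]{Ovs}}]\label{IndThm}
The functions $\crr^{(j)}$, $j\geq0$, are algebraically independent over~$\C$.
That is, for every $N$, no nonzero complex polynomial $P$ satisfies $P(\crr^{(0)},\ldots,\crr^{(N)})\equiv0$.
\end{thm}

The idea of the proof is as follows.
Append two partial quotients $k,m$ to the negative continued fraction of $x$, and let $m$ vary continuously.
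At $m=0$ both new terms disappear, since $k-\frac10=\infty$.
Each $k$ thus gives a curve through $[x]_q$, and the velocity of this curve is $q^{-k}$ times a factor independent of $k$.
The powers of $q$ span the space of truncated Taylor series.
Hence a polynomial relation has zero gradient at every $[x]_q$, which is impossible for a relation of least degree.

The same argument gives a stronger statement.

\begin{thm}\label{LocThm}
Fix distinct points $x_1,x_2,x_3\in\pP^1(\Q)$ and a nonempty open interval $I\subset\R$ containing none of them.
Then the functions $x\mapsto\crr^{(j)}(x_1,x_2;x_3,x)$, $j\geq0$, on $I\cap\Q$ are algebraically independent over $\C$.
\end{thm}

\subsection*{Comparison with earlier work.}
The only earlier proof of Theorem~\ref{IndThm} known to us is that of~\cite[Section 5.2]{Ovs}.
It treats all $N+1$ entries of a continued fraction as complex variables and applies the inverse function theorem at $(1,2,\ldots,2)$.
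Most of the work goes into the Jacobian at that point, which is computed explicitly and then reduced to an ordinary or a generalized Vandermonde determinant, according to the parity of $N$.
The proof below needs no such computation and varies only one parameter at a time.

Two ingredients are taken from~\cite{Ovs}: the restriction to the quadruples $(\infty,0;1,x)$, and the interpolation of $[m]_q$ in $m$.
This interpolation follows a trajectory of the vector field $(1+(q-1)z)\partial_z$ studied by Thomas~\cite{Tho}.
The device of differentiating a polynomial of least degree along curves in independent directions is borrowed from the solution of the joints problem~\cite{GK,KSS,Qui}.
Our contribution is the observation that it applies here, through formula~\eqref{VelEq}.

Theorem~\ref{FriezeThm} is deduced in~\cite{Ovs} from a determinant formula for all entries of the frieze, which relies on a linear recurrence from~\cite{MGOfr}.
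We use neither of these.

\subsection*{Organization.}
Section~\ref{BackSec} recalls the definition of $q$-rationals.
Theorems~\ref{FriezeThm} and~\ref{IndThm} are proved in Sections~\ref{FriezeSec} and~\ref{IndSec}, which can be read independently.
Section~\ref{ExtSec} contains the proof of Theorem~\ref{LocThm}.

\section{Background on $q$-rationals}\label{BackSec}

\subsection{The defining recurrences}
The $q$-rationals are the values of the unique map $x\mapsto[x]_q$ from $\pP^1(\Q)$ to $\pP^1(\Q(q))$ such that
\begin{equation}\label{RecEq}
[0]_q=0,\qquad [x+1]_q=q[x]_q+1,\qquad \left[-\frac1x\right]_q=-\frac1{q[x]_q};
\end{equation}
see~\cite{MGO1,LMG}.
We use nothing else about them.
The recurrences give $[\infty]_q=\infty$ and, for integers $k$ and $m\neq0$,
\begin{equation}\label{TwoEq}
[k]_q=\frac{q^k-1}{q-1},
\qquad\qquad
\left[k-\frac1m\right]_q=[k]_q-\frac{q^{k-1}}{[m]_q}.
\end{equation}

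\subsection{Modular equivariance}\label{EquivSec}
Write $M\in\PSL(2,\Z)$ as a word in $T^{\pm1}$ and $S$, where $T(x)=x+1$ and $S(x)=-1/x$.
Let $M_q$ be the same word in the matrices
\[
T_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},
\qquad
S_q=\begin{pmatrix}0&-1\\q&0\end{pmatrix}.
\]
The entries of $M_q$ are Laurent polynomials, its determinant is a power of $q$, and at $q=1$ it represents~$M$.
By~\eqref{RecEq},
\begin{equation}\label{EquivEq}
[M(y)]_q=M_q([y]_q)\qquad\text{for all }y\in\pP^1(\Q).
\end{equation}
Since $M_q$ acts by a fractional-linear map, $\crr_q$ is $\PSL(2,\Z)$-invariant.

Every $x\in\pP^1(\Q)$ is $M(\infty)$ for some $M$.
The first column of $M_q$ then represents $[x]_q$, and at $q=1$ it represents $x$.
It follows that $[x]_q$, for finite $x$, and $\crr_q$, for distinct points, are regular at $q=1$.

\section{The second row of a $q$-frieze}\label{FriezeSec}

\subsection{The frieze and its polygon}
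Triangulate a convex $n$-gon with $n\geq5$, and let $c_i$ be the number of triangles at the $i$th vertex, with $c_{i+n}=c_i$.
Two adjacent vertices cannot both have $c_i=1$, so $c_ic_{i+1}>1$.
The $q$-frieze of~\cite{MGOfr} has first rows $C_{i,i-1}=1$ and $C_{i,i}=[c_i]_q$, and its further rows are defined by the diamond rule
\begin{equation}\label{DiamEq}
C_{i,j-1}C_{i+1,j}-C_{i+1,j-1}C_{i,j}=q^{(c_i-1)+\cdots+(c_{j-1}-1)}.
\end{equation}
The vertex $x_j\in\pP^1(\Q)$ of the associated polygon is represented by the vector $v_j\in\Z^2$, where
\[
v_{-1}=\binom10,\qquad v_0=\binom11,\qquad v_j=c_jv_{j-1}-v_{j-2}\quad(j\in\Z).
\]
The recurrence preserves the equality $\det(v_{j-1},v_j)=1$.
(In~\cite{Ovs} the numbering is chosen so that $c_0=1$; this will not matter.)

\subsection{Proof of Theorem~\ref{FriezeThm}}
The matrix with columns $v_{i-1}$ and $-v_{i-2}$ has determinant~$1$.
By the recurrence for $v_j$, it sends the four distinct points
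\[
0,\quad\infty,\quad c_i,\quad c_i-\frac1{c_{i+1}}
\]
to $x_{i-2},x_{i-1},x_i,x_{i+1}$.
Put $A=[c_i]_q$ and $B=[c_i-1/c_{i+1}]_q$.
By modular invariance, the $q$-cross-ratio of the four vertices is $\crr(0,\infty;A,B)=A/B$.
Using~\eqref{TwoEq}, we get
\[
q^{c_i-1}\gr_q(x_{i-2},x_{i-1};x_i,x_{i+1})
=q^{c_i-1}\frac{B}{A-B}
=[c_i]_q[c_{i+1}]_q-q^{c_i-1}.
\]
The right-hand side is $C_{i,i+1}$, by~\eqref{DiamEq} with $j=i+1$.
\qed

\section{Algebraic independence}\label{IndSec}

\subsection{Truncated Taylor series}
Fix $N\geq0$ and consider the algebra
\[
\cJ=\C[h]/(h^{N+1}).
\]
We identify it with $\C^{N+1}$ by means of the basis $h^j/j!$, $0\leq j\leq N$.
An element of $\cJ$ is invertible when its constant term is nonzero.
A rational function of $q$ that is regular at $q=1$ gives an element of $\cJ$ by the substitution $q=e^h$, and we denote this element by the same symbol.

The elements $1,q,\ldots,q^N$ form a basis of $\cJ$.
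Indeed, their span contains $(q-1)^j=h^j+O(h^{j+1})$ for $0\leq j\leq N$.

Let $u=h/(e^h-1)$, an invertible element of $\cJ$, and put
\[
\langle t\rangle:=u\,\frac{e^{th}-1}{h}
=u\left(t+\frac{t^2h}{2!}+\cdots+\frac{t^{N+1}h^N}{(N+1)!}\right).
\]
This is a polynomial in $t$ with values in $\cJ$.
It satisfies $\langle m\rangle=[m]_q$ for $m\in\Z$, and $\langle t\rangle=ut+O(t^2)$.

\subsection{Proof of Theorem~\ref{IndThm}}\label{ProofSec}
Let $\Omega=\Q\setminus\{0,1\}$.
For $x\in\Omega$ we have $\crr_q(\infty,0;1,x)=[x]_q$.
A relation between $\crr^{(0)},\ldots,\crr^{(N)}$ is therefore a nonzero polynomial $P$ on $\cJ$ such that
\begin{equation}\label{RelEq}
P([x]_q)=0\qquad\text{for all }x\in\Omega.
\end{equation}
Suppose that a nonzero polynomial with property~\eqref{RelEq} exists, and choose one of least degree.
We will show that its partial derivatives also satisfy~\eqref{RelEq}.

Fix $x\in\Omega$, choose $M\in\PSL(2,\Z)$ with $M(\infty)=x$, and write $M_q=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.
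Then $a/c=[x]_q$, and $c(1)\neq0$ because $x$ is finite.
Thus
\begin{equation}\label{PartEq}
M_q(z)=[x]_q-\frac{\beta}{z+\gamma},
\qquad
\beta=\frac{ad-bc}{c^2},\quad\gamma=\frac dc,
\end{equation}
where $\beta$ and $\gamma$ are regular at $q=1$ and $\beta(1)\neq0$.
For an integer $k$, define a curve in $\cJ$ by
\[
z_k(t):=[x]_q+\frac{\beta\,\langle t\rangle}{q^{k-1}-(\gamma+[k]_q)\langle t\rangle}.
\]
At $h=0$ the denominator equals $1-(\gamma(1)+k)t$.
So the coordinates of $z_k(t)$ are rational functions of $t$, regular at $t=0$, and
\begin{equation}\label{VelEq}
z_k(0)=[x]_q,\qquad\qquad z_k'(0)=\beta u\,q^{1-k}.
\end{equation}

Substituting~\eqref{TwoEq} into~\eqref{PartEq} and using~\eqref{EquivEq}, we find that, for all large integers $m$,
\[
z_k(m)=\left[M\left(k-\frac1m\right)\right]_q
\qquad\text{and}\qquad
M\left(k-\frac1m\right)\in\Omega.
\]
The rational function $P(z_k(t))$ thus has infinitely many zeros, and so it vanishes identically.
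Differentiating at $t=0$, we see that the differential of $P$ at $[x]_q$ vanishes on the vector $\beta u\,q^{1-k}$.

Let $k$ run through $N+1$ consecutive integers.
The resulting vectors are $1,q,\ldots,q^N$ multiplied by one invertible element, so they form a basis of $\cJ$.
Hence the differential of $P$ at $[x]_q$ is zero.

As $x\in\Omega$ was arbitrary, every partial derivative of $P$ satisfies~\eqref{RelEq}.
By the minimality of the degree, all these derivatives are zero polynomials.
Then $P$ is a nonzero constant, which contradicts~\eqref{RelEq}.
\qed

\begin{ex}
Formula~\eqref{VelEq} can be checked for $N=1$ against Lasker's formula~\cite{Las}:
if $y\in\Q$ has reduced denominator $s$, then
\[
[y]_{e^h}=y+\tfrac12\left(y^2-y+1-s^{-2}\right)h+O(h^2).
\]
The curves $z_k$ are defined for every finite $x$, so take $x=0$ and $M=S$.
Then $\beta=q^{-1}$, and $y=M(k-\frac1m)=\frac{m}{1-km}$ has $s^2=(1-km)^2$.
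Differentiating Lasker's expression with respect to $m$ at $m=0$ gives $1-(k+\frac12)h$.
This agrees with $uq^{-k}$ modulo $h^2$.
\end{ex}

\section{Extension to an arbitrary triple and an interval}\label{ExtSec}

\begin{proof}[Proof of Theorem~\ref{LocThm}]
Represent $[x_1]_q,[x_2]_q,[x_3]_q$ by columns $Z_1,Z_2,Z_3$ of Laurent polynomials, as in Section~\ref{EquivSec}.
By~\eqref{CrEq},
\[
f(x):=\crr_q(x_1,x_2;x_3,x)=G([x]_q),
\qquad
G(z)=\frac{\Delta_{13}\det(Z_2,Z)}{\Delta_{23}\det(Z_1,Z)},
\quad Z=\binom z1.
\]
The matrix of $G$ has Laurent polynomial entries.
Its determinant is $-\Delta_{12}\Delta_{13}\Delta_{23}$, which is nonzero at $q=1$.

Repeat the argument of Section~\ref{ProofSec} with $\Omega=I\cap\Q$, with $f(x)$ in place of $[x]_q$, and with $GM_q$ in place of $M_q$.
Equivariance gives $f(M(y))=GM_q([y]_q)$, and only two points need checking.

First, the determinant and the lower left entry of $GM_q$ are nonzero at $q=1$, the latter because $x\neq x_1$.
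So~\eqref{PartEq} holds with new $\beta$ and $\gamma$ having the same properties.

Second, $M(\infty)=x$ lies in the open interval $I$.
Once $k$ is large enough, we therefore have $M(k-\frac1m)\in\Omega$ for all $m\geq1$.
The argument uses only $N+1$ consecutive values of $k$, and we take them in this range.
\end{proof}

\begin{rem}
Taking $x_1,x_2,x_3$ finite shows that Theorem~\ref{IndThm} remains true if quadruples containing $\infty$ are excluded.
\end{rem}

\end{document}
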